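# Optimal Outerplanarity, Radius, Width, and Depth of Planar Graphs in Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar embedding is *$k$-outerplanar* if $k$ rounds of deleting the vertices of the external face leave nothing. The *outerplanarity* of a planar graph is the least such $k$ over all its embeddings. It is one of four classical measures of distance from the external face, the others being radius, width, and depth. Bienstock and Monma showed in 1990 that each can be minimized in polynomial time, but no truly subquadratic algorithm has been known for any of them. We give one for all four. For a planar graph with $n$ vertices, we compute an embedding of minimum outerplanarity, radius, or width in $\tilde O(n^{3/2})$ time, and an embedding of minimum depth in $\tilde O(n^{19/10})$ time. The previous bounds were quadratic for outerplanarity and cubic for depth.

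## 1 Introduction

Many algorithms on planar graphs process an embedding layer by layer, starting from the external face. The number of layers governs the running time of Baker's dynamic programs [2] and gives lower bounds on the size of planar drawings [4, 10]. Different notions of layer lead to different measures of an embedding [2, 5, 10, 20]. We use the following names.

- The *outerplanarity* is the number of rounds needed to delete all vertices, if each round deletes those on the external face.
- The *radius* is the largest distance of a face from the external face, where faces are adjacent if they share a vertex.
- The *width* is the largest graph distance of a vertex from the vertex set of the external face.
- The *depth* is the largest distance of a face from the external face, where faces are adjacent if they share an edge.

Each measure is computed in linear time for a given embedding. In the variable embedding setting one must choose the best of exponentially many embeddings.

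Bienstock and Monma [5] gave polynomial-time algorithms for these problems, taking $O(n^5\log n)$ time in the case of depth. Angelini, Di Battista, and Patrignani [1] minimize the depth in $O(n^4)$ time. In 2007 Kammer [17] computed the outerplanarity in $O(n^2)$ time and approximated it within a factor of four in linear time. He also reports variants that take $O(n^2)$ time for radius and $O(n^3)$ time for depth. The quadratic bound has not been improved since. Biedl and Mondal [4] point to this barrier when presenting linear-time algorithms that meet worst-case bounds on the outerplanarity but need not find the optimum.

We break the barrier for all four measures. The notation $\tilde O$ hides polylogarithmic factors.

**Theorem 1.** *Let $G$ be a connected planar graph with $n$ vertices. An embedding of $G$ of minimum outerplanarity, of minimum radius, or of minimum width can be computed in $\tilde O(n^{3/2})$ time. An embedding of minimum depth can be computed in $\tilde O(n^{19/10})$ time.*

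Yu [21] recently answered a question of Bentz [3] by reducing *edge-outerplanarity*, where edges are peeled instead of vertices, to depth in a graph of linear size. Hence edge-outerplanarity can also be minimized in $\tilde O(n^{19/10})$ time.

The exponent $3/2$ is that of computing all eccentricities of a planar graph. This problem was first solved in truly subquadratic time by Cabello [7], and we use the recent algorithm of Zheng and Prigan [22]. With the earlier algorithm of Gawrychowski et al. [13], the first bound of Theorem 1 becomes $\tilde O(n^{5/3})$ and the second is unchanged. Some such tool is needed: for a triconnected cubic graph, the minimum radius and the minimum depth both equal the smallest eccentricity in the dual.

Our method comes from the bend-minimization algorithm of Didimo, Liotta, Ortali, and Patrignani [9]. They describe each component of an SPQR-tree by the costs of a few *representative shapes*. A *counter* evaluates a triconnected skeleton for all external faces at once, and a *reusability principle* then labels every edge with the best cost attainable when it is external. We develop this scheme for distances, with three ingredients:

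1. A family of shapes for distances, with $O(n\log n)$ members over all components and all choices of the root.
2. A labeling algorithm. Its counter turns shapes into extra sources and targets of a planar network. For depth, parallel compositions also require solving many related two-machine scheduling problems. We show that $\tilde O(\sqrt n)$ of them suffice, and solve each using the periodicity of dense subset sums.
3. A top-down procedure that recovers an optimal embedding from the labels.

Dynamic programming over triconnected components, with tables indexed by boundary distances, already underlies [1, 5, 17]. Gutwenger and Mutzel [15] use two passes over the decomposition to optimize other embedding criteria. Our contribution is to compute the tables for all roots in subquadratic time.

Section 2 fixes notation and states the results we use. Section 3 presents the ingredients and derives Theorem 1 from them. Sections 4–8 contain their proofs, and Section 9 lists open problems.

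## 2 Preliminaries

The graph $G$ is simple, connected, and planar, with $n\ge2$ vertices. We write $|H|$ for the number of edges of a graph $H$.

**Distance Networks.** The *network* $N(\Gamma)$ of an embedding $\Gamma$ is a digraph whose nodes are the vertices and faces of $\Gamma$. Every face has an arc of length $0$ to each incident vertex. The other arcs have length $1$. These arcs, and the set of *charged* nodes, depend on the measure.

| Measure | Arcs of length 1 | Charged nodes |
|---|---|---|
| outerplanarity | from a vertex to each incident face | vertices |
| radius | from a vertex to each incident face | vertices and faces |
| width | from a vertex to each neighbor | vertices |
| depth | from a face to each face sharing an edge with it | vertices and faces |

Distance in a network is denoted by $\operatorname{dist}$. The *cost* of $\Gamma$ is the largest distance from the external face to a charged node. Radius, width, and depth equal the cost. Outerplanarity equals the cost plus one, since each peeling round merges into the external face exactly the faces incident to the deleted vertices.

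We also allow integer vertex weights $0\le\omega_0(v)\le\omega_1(v)$. Given distance values $d$ on the nodes, a vertex is *exposed* if some incident face has a finite value. The *charge* of $v$ is $d(v)+\omega_0(v)$ if $v$ is exposed, and $d(v)+\omega_1(v)$ otherwise. The charge of a charged face $f$ is $d(f)$. The *weighted cost* is the largest charge when $d$ is the distance from the external face. Unexposed vertices occur only for width, and for the other measures we set $\omega_1=\omega_0$.

**Blocks and SPQR-Trees.** A *branch* at a vertex $v$ is the subgraph induced by $v$ and one component of $G-v$. For a block $B$ containing $v$, let $G(B,v)$ be the branch at $v$ that contains $B$.

Let $B$ be a block that is not a single edge. Its SPQR-tree has linear size and can be built in linear time [8, 14]. The leaves, or Q-nodes, are the edges of $B$. Every other node $\mu$ has a *skeleton*, which is a cycle (S-node), a bundle of at least three parallel edges (P-node), or a simple triconnected graph (R-node). No two S-nodes and no two P-nodes are adjacent. The embeddings of $B$ on the sphere correspond to independent choices of embeddings of the skeletons.

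Each edge $e$ of the skeleton of $\mu$ corresponds to a tree edge at $\mu$, which splits $B$ into two *sides*. We write $\overline H_e$ for the side containing $\mu$ and $H_e$ for the other. The sides share the endpoints $s,t$ of $e$, called the *poles*. In every embedding exactly two faces $l,r$ are bounded by edges of both sides, and we call them the *flanks*. The faces of an embedded skeleton are identified with the flanks of its edges. The *inner nodes* of a side are its vertices other than the poles and the faces bounded only by its edges.

**Tools.** The eccentricity of a node in a digraph is the largest distance from it to another node.

**Theorem 2** ([22, Theorem 1]). *All eccentricities of an $m$-node planar digraph with real arc lengths and no negative cycle can be computed in $\tilde O(m^{3/2})$ time.*

The next result of Bringmann and Wellnitz builds on work of Galil and Margalit [12]. They state it for $a\le S/2$, and the other half follows by taking complements.

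**Theorem 3** ([6, Theorems 4.1 and 4.3]). *There is a constant $C$ with the following property. Let $K$ be a set of $D$ positive integers with sum $S$ and maximum $u$, where $D^2\ge Cu\log(2D)$. Put $\lambda=CuS/D^2$. In $\tilde O(D)$ time one can compute an integer $1\le p\le4S/D^2$ such that an integer $a\in[\lambda,S-\lambda]$ is a subset sum of $K$ if and only if it is congruent modulo $p$ to a subset sum of $K$.*

We use two further algorithms. All subset sums below $W$ of $D$ positive integers can be listed in $\tilde O(D+\sqrt D\,W)$ time [18]. An $m$-vertex planar graph can be preprocessed in $\tilde O(m)$ time so that distance queries take $\tilde O(\sqrt m)$ time [11].

## 3 Structure of the Proof of Theorem 1

Until Section 7.3, $B$ is a weighted block of $G$ that is not a single edge. For depth we assume that its weights sum to $O(n)$. Section 7.3 defines the weights and verifies this assumption.

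**First ingredient: Representative shapes.** The *terminals* of a side are $l,r,s,t$, except that for depth they are only $l,r$. A path of the network can enter the set of inner nodes only from a terminal. The *span* $h$ of a side is $\operatorname{dist}(s,t)$ for width, $\operatorname{dist}(l,r)$ for depth, and $1$ otherwise. These distances are measured in the network of all of $B$. The two sides of a skeleton edge $e$ have the same span $h(e)$.

A *profile* $\pi$ assigns values to the terminals according to the following rules. Values are integers unless stated otherwise.

- *Outerplanarity and radius:* $\pi(v)\le\pi(f)\le\pi(v)+1$ for each pole $v$ and flank $f$.
- *Depth:* $|\pi(l)-\pi(r)|\le h$.
- *Width:* either both flanks have value $\infty$ and $|\pi(s)-\pi(t)|\le h$, or one flank has value $\infty$ and the other three terminals have the same value. We call these profiles *internal* and *external*, respectively.

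A *shape* is a profile with minimum value $0$. In the three cases there are $6$, $2h+1$, and $2h+3$ shapes.

Given an embedding of $B$, put
$$d_\pi(x)=\min_w\{\pi(w)+\operatorname{dist}(w,x)\},$$
where $w$ ranges over the terminals. The rules ensure that $d_\pi=\pi$ on the terminals. Let $\|\pi\|$ be the largest value of $\pi$ on a charged terminal.

For a side $H$, consider the maximum of $\|\pi\|$ and the charges of the inner nodes of $H$ under $d_\pi$. Let $c_H(\pi)$ be the minimum of this quantity over all embeddings and both ways of naming the flanks. It does not depend on the weights of the poles. Following [9], we call the values of $c_H$ on the shapes the *shape-cost set* of $H$.

For an embedded skeleton $\Lambda$, define $N(\Lambda)$ as in Section 2, except that the arcs along an edge $e$ (width) or across $e$ (depth) have length $h(e)$.

**Theorem 4.** *The following properties hold.*

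**S1** *Spans do not depend on the embedding. Their sum over all sides is $O(|B|\log|B|)$, and they can all be computed in $\tilde O(|B|^{3/2})$ time.*

**S2** *The function $c_H$ is nondecreasing and symmetric in the flanks, and $c_H(\pi+a)=c_H(\pi)+a$ for every integer $a$.*

**S3** *Let $e_0$ be an edge of a skeleton and let $\pi$ be a profile of $\overline H_{e_0}$. For an embedding $\Lambda$ of the skeleton with named flanks of $e_0$, compute $d=d_\pi$ in $N(\Lambda)$. The restriction $d|_e$ to the terminals of any skeleton edge $e$ is a profile, and*
$$c_{\overline H_{e_0}}(\pi)=\min_\Lambda\ \max\Bigl\{\|\pi\|,\ \max_{e\ne e_0}c_{H_e}(d|_e),\ \max_x\operatorname{charge}(x)\Bigr\},\tag{1}$$
*where $x$ ranges over the charged nodes of $\Lambda$ other than the poles and flanks of $e_0$.*

**Second ingredient: Labeling algorithm and Distance-Counter.** To *process* a tree node is to compute the shape-cost sets of all its sides $\overline H_e$ from those of all its sides $H_e$. Evaluating (1) separately for each edge and shape would be too slow, so we answer these queries together.

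Let $\Lambda$ be a simple biconnected plane graph whose edges have positive integer spans with sum $T$. Its *cells* are its vertices, edges, and faces. Two cells are *apart* if they are distinct and neither lies on the boundary of the other.

The only *port* of a vertex or face is that node itself. The ports of an edge are its two endpoints for width, its two faces for depth, and all four otherwise. A *probe* consists of a cell and an integer for each of its ports. For probes $\alpha,\beta$ put
$$\operatorname{dist}(\alpha,\beta)=\min_{x,y}\{\alpha(x)+\operatorname{dist}(x,y)+\beta(y)\},$$
where $x,y$ range over their ports and distances are taken in $N(\Lambda)$.

**Theorem 5** (Distance-Counter). *Suppose we are given $O(T)$ source and target probes, with all source-to-target distances finite. For outerplanarity and radius, suppose each cell has $O(1)$ probes. In $\tilde O(T^{3/2})$ time one can build a table that gives, for each source $\alpha$, the maximum of $\operatorname{dist}(\alpha,\beta)$ over the targets $\beta$ whose cells are apart from that of $\alpha$.*

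The counter handles S- and R-nodes. P-nodes are easy except for depth, where the whole order of the parallel edges matters.

**Theorem 6.** *For depth, a P-node whose skeleton has total span $T$ can be processed in $\tilde O(\sqrt n\,T^{7/5})$ time.*

For an edge $e$ of $B$, let $b^\circ(e)$ be the minimum weighted cost of an embedding of $B$ with $e$ on the external face, when the endpoints of $e$ are given weight zero.

**Theorem 7.** *All shape-cost sets and all values $b^\circ(e)$ of $B$ can be computed in $\tilde O(|B|^{3/2})$ time for outerplanarity, radius, and width, and in $\tilde O(\sqrt n\,|B|^{7/5})$ time for depth.*

**Theorem 8.** *Within the time bounds of Theorem 1, every edge $e$ of $G$ can be labeled with the minimum cost $b(e)$ of an embedding of $G$ that has $e$ on the external face.*

**Third ingredient: Computing the embedding.**

**Theorem 9.** *Given an edge $e$ and the data computed by the labeling algorithm, an embedding of $G$ of cost $b(e)$ can be constructed in $\tilde O(n^{3/2})$ time for depth, and in $\tilde O(n)$ time for the other measures.*

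**Proof of Theorem 1.** Every embedding has an edge on its external face, so the optimum cost is $\min_e b(e)$. Compute the labels by Theorem 8 and apply Theorem 9 to an edge with the smallest label. ∎

## 4 Representative Shapes: Proof of Theorem 4

### 4.1 Proof of Property S1

Only width and depth need an argument. For a side $H$, let $\theta(H)$ be the distance between the poles in $H$ (width), or the size of a minimum edge cut between them in $H$ (depth). A shortest path between the poles stays in one side. So does a shortest dual path between the flanks, and such paths correspond to cuts between the poles. Hence $h(e)=\min\{\theta(H_e),\theta(\overline H_e)\}$ in every embedding. The spans can therefore be found by $O(|B|)$ distance queries [11] in one embedding or its dual.

Root the tree at a leaf. For any other node $\nu$, let $\theta(\nu)$ refer to the side formed by the leaves of its subtree. At each internal node call one child with the most leaves *heavy*, and let $L(\nu)$ count the leaves below the other children. Each leaf is counted $O(\log|B|)$ times, so $\sum_\nu L(\nu)=O(|B|\log|B|)$. A leaf has $\theta=1$.

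For width, the skeleton of a P- or R-node has a path between the poles that avoids the edges of the parent and of the heavy child. Thus $\theta(\nu)\le L(\nu)$. At an S-node, $\theta$ is the sum of the values of the children, none of which is an S-node.

For depth, the edge of the heavy child of an S- or R-node misses one of the poles. The edges at that pole form a cut, so $\theta(\nu)\le L(\nu)$. At a P-node, $\theta$ is the sum of the values of the children, none of which is a P-node.

In both cases $\sum_\nu\theta(\nu)=O(|B|\log|B|)$, which bounds the sum of the spans.

### 4.2 Proof of Properties S2 and S3

Property S2 follows from the definition and from $\omega_0\le\omega_1$.

For S3, let $\Gamma$ be an embedding of $B$ that induces $\Lambda$. We first show that nodes of $\Lambda$ have the same distances in $N(\Lambda)$ and $N(\Gamma)$. Each arc of $N(\Lambda)$ can be replaced by a path of the same length in $N(\Gamma)$.

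Conversely, cut a simple path of $N(\Gamma)$ at the nodes of $\Lambda$. Each piece joins two nodes among the poles and flanks of one skeleton edge $e$. A piece from a flank to a pole can be replaced by an arc of length $0$. For outerplanarity and radius, any other piece has length at least $1$, and its ends have distance $1$ in $N(\Lambda)$. For width any other piece joins the poles, and for depth it joins the flanks. Its length is then at least $h(e)$, the length of the corresponding arc of $N(\Lambda)$.

The triangle inequality now shows that $d|_e$ is a profile. For width, note that no arc enters a face. So a flank of $e$ has a finite value only if it is the finite flank of $e_0$, and then both poles of $e$ have that value.

Let $x$ be an inner node of $H_e$, where $e\ne e_0$. Split a shortest path to $x$ at its last terminal of $e$. This gives $d_\pi(x)=d_{d|_e}(x)$. It also shows that this value and the charge of $x$ depend only on $d|_e$ and on the embedding of $H_e$ between its flanks. Once $\Lambda$ is fixed, these embeddings can be chosen independently.

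The inner nodes of $\overline H_{e_0}$ are those of the sides $H_e$ with $e\ne e_0$, together with the nodes of $\Lambda$ other than the poles and flanks of $e_0$. The terms $\|d|_e\|$ contained in $c_{H_e}(d|_e)$ are dominated by the first and third terms of (1), because weights are nonnegative. This proves (1). ∎

## 5 The Distance-Counter: Proof of Theorem 5

We first remove the condition that cells be apart, and then reduce to eccentricities.

**Separating the cells.** The incidence graph of the cells is planar, being the barycentric subdivision of $\Lambda$. Orient it with outdegree at most five. For a cell $x$, put $o_0(x)=x$ and let $o_1(x),\dots,o_5(x)$ be its out-neighbors, padded with copies of $x$. A source cell $x$ and a target cell $y$ are apart exactly when
$$o_i(x)\ne y\quad\text{and}\quad x\ne o_i(y)\qquad(0\le i\le5).$$

Number the cells in binary. A *test* chooses a bit position and a bit value for each of these twelve inequalities. It keeps the sources whose left-hand terms all have the chosen bits, and the targets whose right-hand terms all have the opposite bits. Every source and target kept by the same test are apart. Every pair that is apart is kept by some test. There are polylogarithmically many tests.

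No cell has both a kept source and a kept target. For outerplanarity and radius, we can therefore split each test into $O(1)$ tests with at most one probe per cell.

**Evaluating a test.** Assume that the test keeps some target. Add each kept probe to $N(\Lambda)$ as a new node. A source has arcs to its ports and a target has arcs from its ports, with the lengths specified by the probe.

This digraph is planar. A probe with one port is a pendant node. For width and depth, the two ports of an edge are adjacent in the plane graph $N(\Lambda)$, and any number of probes can be drawn alongside the arcs joining them. For outerplanarity and radius, each edge of $\Lambda$ lies in its own quadrilateral face of $N(\Lambda)$, whose corners are the four ports. That face receives at most one probe.

Let $L$ exceed the sum of the absolute arc lengths. For every arc add a reverse arc of length $2L$. This makes the digraph strongly connected, creates no negative cycle, and changes no finite distance.

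Let $L'$ be $2L$ times the number of nodes, and add $2L'$ to every arc entering a target. The distance from a source $\alpha$ to a target $\beta$ is now $\operatorname{dist}(\alpha,\beta)+2L'>L'$. Every other node is reachable from $\alpha$ without entering a target, at distance less than $L'$. So the eccentricity of $\alpha$, minus $2L'$, is its largest distance to a kept target.

Apply Theorem 2 to every test and retain the largest answer for each source. ∎

## 6 Parallel Compositions: Proof of Theorem 6

In this section the measure is depth, and profiles are written as pairs. We call the edges of the skeleton *items*. Item $j$ has span $h_j$ and cost function $c_j=c_{H_j}$. For a set $I$ of items, $h(I)$ is its total span.

### 6.1 Orders and Schedules

Let $M_j\subseteq\mathbb Z^2$ be the upward closure of
$$\{(x,y):|x-y|\le h_j,\ c_j(-x,-y)\le0\},$$
and put $q_j=c_j(0,h_j)-h_j\ge0$. The coordinates are *slacks*: they measure how far below the allowed cost the distances of the two flanks are.

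By S2, the set $M_j$ is symmetric, and a pair with $|x-y|\le h_j$ lies in $M_j$ exactly when $c_j(-x,-y)\le0$. Also, $q_j$ is the least $q$ with $(q+h_j,q)\in M_j$. It follows that every point of $M_j$ has both coordinates at least $q_j$, and that the minimal points lie in $[q_j,q_j+h_j]^2$.

Every inner node of $H_j$ is within distance $|H_j|$ of either flank. So $q_j$ is at most $|H_j|$ plus the largest weight of an inner vertex. The sides have disjoint edges and disjoint inner vertices, which gives
$$\sum_j q_j=O(n),\qquad T=\sum_jh_j=O(n).\tag{2}$$

A *schedule* of a set of items for $(X,Y)$ picks one *middle* item $j^*$ and arranges the others in a left list $\mathcal L$ and a right list $\mathcal R$. The *slack* of an item of $\mathcal L$ is $X$ minus the total span of that item and its predecessors. Slacks in $\mathcal R$ are defined in the same way from $Y$. We require that each listed item $j$ have slack at least $q_j$, and that
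$$(X-h(\mathcal L),\,Y-h(\mathcal R))\in M_{j^*}.$$

**Lemma 10.** *Let $i$ be an item and let $|X-Y|\le h_i$. Then $c_{\overline H_i}(-X,-Y)\le0$ if and only if the items other than $i$ have a schedule for $(X,Y)$.*

*Proof.* An embedding of the skeleton orders the other items along an interval of length $T'=T-h_i$, with faces at the endpoints of the items. Since $h_i$ is the distance between the flanks, $h_i\le T'$. The face at position $z$ has
$$-d=\max\{X-z,\ Y-(T'-z)\}.$$
By (1), the cost is at most zero exactly when, for some order, the pair of these values at the ends of each item $j$ lies in $M_j$.

Take such an order. The first term of the maximum is at least the second at $z=0$ and at most the second at $z=T'$. Choose as middle an item at whose left end the first term attains the maximum and at whose right end the second does. The items on its two sides, read from the outside inward, form a schedule.

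Conversely, given a schedule, take the order $\mathcal L$, then $j^*$, then $\mathcal R$ reversed. The values $-d$ are at least those used by the schedule, and each $M_j$ is upward closed. ∎

Thus $c_{\overline H_i}(\sigma)$ is the least $k$ for which the other items have a schedule for $(k-\sigma(l),k-\sigma(r))$.

### 6.2 Minimizing over Subset Sums

**Lemma 11.** *Let $K$ be a multiset of positive integers with sum at most $T$, and suppose the multiplicities of its values below $W$ are given. For an array $F[0..W-1]$, the values*
$$\min\{F[y-a]:a\le y\text{ is a subset sum of }K\}\qquad(0\le y<W)$$
*can all be computed in $\tilde O(WT^{2/5})$ time.*

*Proof.* We start with a standard reduction. If a value $u$ occurs at least three times, replacing two copies by one copy of $2u$ preserves the subset sums. Do this in bulk for $u=1,2,\dots$, and discard values that are at least $W$. After $O(W)$ time every value occurs at most twice.

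Split the result into $O(\log T)$ sets, each consisting of distinct values from a range $[u,2u)$. These sets can be applied to the array one after another. Consider one of them, with $D$ elements and sum $S$. We have $D\le u$ and $Du\le T$.

A single element is applied in $O(W)$ time. This suffices if $D\le T^{2/5}$ or if $T$ is bounded by a constant. Otherwise $u<T^{3/5}$ and $D^2>T^{4/5}$. Theorem 3 then applies, and both $\lambda$ and $p$ are $O(u^2/D)=O(T^{4/5})$.

List the subset sums below $W$ in $\tilde O(WT^{1/4})$ time [18]. They have period $p$ within $[\lambda,S-\lambda]$. So they are the union of at most three sets of diameter $O(T^{4/5})$ and one set $R+\{0,p,\dots,kp\}$, where $R$ has diameter less than $p$. The three sets are the two ends of the range and an incomplete period. Minimizing over $\{0,p,\dots,kp\}$ is a sliding-window minimum in each residue class.

It remains to minimize over a set of shifts of diameter less than $\ell$, where $\ell\le W$ and $\ell=O(T^{4/5})$. We use the bucketing method of Kosaraju [19]. Cut the array into pieces of length $\ell$, each of which affects at most $2\ell$ outputs. Sort a piece by value and divide it into $O(\sqrt\ell)$ consecutive buckets of size $O(\sqrt\ell)$. One Boolean convolution per bucket determines, for every output, the first bucket that reaches it. Scanning that bucket gives the minimum. This takes $\tilde O(\ell^{3/2})$ time per piece and $\tilde O(W\sqrt\ell)=\tilde O(WT^{2/5})$ time in total. ∎

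### 6.3 All Shapes for One Root

**Lemma 12.** *Consider items of total span at most $T$, some of which are permitted as middle. In $\tilde O(T^{7/5})$ time one can find, for every integer $\delta\in[0,T]$, the least $Y$ such that the items have a schedule for $(Y+\delta,Y)$ with a permitted middle.*

*Proof.* If no item is permitted, all answers are $\infty$. Otherwise number the items so that $q_1\le\dots\le q_m$, and replace $M_j$ by the empty set if $j$ is not permitted.

In a schedule for $(X,Y)$ with $|X-Y|\le T$, item $m$ forces $\max\{X,Y\}\ge q_m$. Hence all slacks, including the two at the middle, are at least $q_m-2T$. We may therefore raise each $q_j$ to at least $q_m-2T$ and intersect $M_j$ with $Q_j=[q_j,\infty)^2$. The minimal points of $M_j$ still lie in $[q_j,q_j+h_j]^2$, and now $q_m-q_1\le2T$. Put $q_0=q_1$.

We may also assume that both lists are sorted by decreasing index, as in Jackson's rule [16]. Indeed, swapping two adjacent items that violate this order gives the larger index more slack, and gives the smaller index the former slack of the larger.

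**A recurrence.** For a set $I$ of items let
$$A_I=\{(h(J),h(I\setminus J)):J\subseteq I\}.$$
Let $U_j$ be the set of pairs in $Q_j$ for which items $1,\dots,j$ have a schedule, with $U_0=\emptyset$. Writing $+$ for the Minkowski sum, we have
$$U_j=\bigl((U_{j-1}\cap Q_j)+A_{\{j\}}\bigr)\ \cup\ \bigl(M_j+A_{[1,j-1]}\bigr).\tag{3}$$
The first term describes schedules in which $j$ heads a list. The second describes those in which $j$ is the middle. In that case all slacks are at least $q_j$, so the other items can be divided arbitrarily. By induction, the minimal points of $U_j$ have coordinates at most $q_j+h([1,j])$.

Our sets are symmetric and upward closed. For such a set $Z$ put $Z[y]=\min\{x:(x,y)\in Z\}$. To know $Z$ *below* $\tau$ is to know $Z[y]$ for all $y<\tau$.

It suffices to know $U_j$ below $q_{j+1}$ for each $j<m$, and $U_m$ below $q_m+T+1$. The latter determines all of $U_m$. To see why this suffices, let $X\ge Y$. If $Y<q_1$ there is no schedule, and if $Y\ge q_m$ we test membership in $U_m$. Otherwise $q_j\le Y<q_{j+1}$ for some $j$. All items after $j$ must then be in the left list, so a schedule exists exactly when
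$$X\ge\max_{i>j}\{q_i+h([i,m])\}\quad\text{and}\quad X-h([j+1,m])\ge U_j[Y].\tag{4}$$
With suffix sums and suffix maxima, each test takes $O(\log T)$ time. A binary search on $Y\in[q_m-T,q_m+T]$ then answers each $\delta$.

**Skipping an interval.** For an interval $I=[a,b]$ of indices define
$$\tau_I=q_b+h(I)+1,\qquad V_I=\bigcup_{j\in I}\bigl(M_j+A_{I\setminus\{j\}}\bigr).$$
The minimal points of $V_I$ lie in $[q_a,\tau_I)^2$. If $I$ is split into halves $I_1,I_2$, then
$$V_I=(V_{I_1}+A_{I_2})\cup(V_{I_2}+A_{I_1}).$$
We use this to compute $V_I$ for all intervals of a balanced binary subdivision of $[1,m]$.

Omitting the intersections with $Q_j$ from steps $a,\dots,b$ of (3) produces
$$Z=(U_{a-1}+A_I)\cup(V_I+A_{[1,a-1]})\ \supseteq\ U_b.$$
The sets $Z$ and $U_b$ agree on $[\tau_I,\infty)^2$. Indeed, these steps increase each coordinate by at most $h(I)$, so all predecessors of a point in this quadrant satisfy the omitted conditions. By symmetry, for $y\ge\tau_I$ we obtain
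$$U_b[y]=\min\Bigl\{\ \min\{x<\tau_I:U_b[x]\le y\},\ \ \max\{\tau_I,Z[y]\}\ \Bigr\}.\tag{5}$$

**The recursion.** As in divide-and-conquer methods for lattice paths, we recurse only on states near the boundary. A call on $I=[a,b]$ with a threshold $\tau\ge\tau_I$ receives $U_{a-1}$ below $\tau$ and returns $U_b$ below $\tau$.

If $a=b$, the call records $U_{a-1}$ below $q_a$ and applies (3). Otherwise it calls the two halves in order, both with threshold $\tau_I$. This yields $U_b$ below $\tau_I$. It then computes $Z$ below $\tau$ and fills in the remaining entries by (5), in one scan. The initial call is on $[1,m]$ with threshold $q_m+T+1$.

The arrays of a call have length $W=\tau-q_{a-1}$, since earlier entries are infinite. The call forms $O(1)$ sums of a set $Z'$ with a set $A_J$, where $J$ is an interval. For $F[y]=Z'[y]+y$ we have
$$(Z'+A_J)[y]=h(J)-y+\min_zF[y-z],$$
where $z$ ranges over the subset sums of the spans in $J$. The multiplicities of the spans below $W$ in $J$ are found by binary searches in the lists of items of each span. So Lemma 11 computes the sum in $\tilde O(WT^{2/5})$ time. The same applies to the computation of $V_I$.

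The initial call has $W=O(T)$. The two children of $I$ have $W\le q_b-q_{a-1}+h(I)+1$, and these quantities sum to $O(T)$ on each level. There are $O(\log T)$ levels, so the total time is $\tilde O(T^{7/5})$. ∎

### 6.4 Changing the Root

We need the result of Lemma 12 for every choice of the omitted item. The bound (2) implies that few choices are essentially different.

For each $h$, sort the items of span $h$ by nondecreasing $q_j$ and give them ranks $1,2,\dots$. An item of rank $k$ is *loose* if $q_j\le(k/2-2)h$, and *tight* otherwise. The item of rank $1$ is tight. A *group* consists of a tight item and the maximal run of loose items that follows it.

**Lemma 13.** *There are $O(\sqrt{n\log n})$ groups.*

*Proof.* Let $n_h$ be the number of tight items of span $h$, and put $g_h=\max\{n_h-4,0\}$. The $k$-th tight item has rank at least $k$, so its $q$-value exceeds $(k-4)h/2$. Hence the $q$-values of the items of span $h$ sum to at least $hg_h^2/4$. By (2) and the Cauchy–Schwarz inequality,
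$$\sum_hg_h\le\Bigl(\sum_hhg_h^2\Bigr)^{1/2}\Bigl(\sum_{h\le T}\frac1h\Bigr)^{1/2}=O(\sqrt{n\log n}).$$
There are at most $\sqrt{2T}$ distinct spans, so $\sum_hn_h$ satisfies the same bound. ∎

**Lemma 14.** *Let $i,i'$ belong to one group and let $j^*\notin\{i,i'\}$. If the items other than $i$ have a schedule for $(X,Y)$ with middle $j^*$, then so do the items other than $i'$.*

*Proof.* Let $h$ be the span of $i$ and $i'$. Consider the list positions occupied by items of span $h$, and let $z_1\le z_2\le\cdots$ be their slacks. Slacks are nonnegative, and two of these positions in the same list have slacks differing by at least $h$. At least half of the first $k$ positions lie in one list, so $z_k\ge(k/2-1)h$.

Reassign the items in these positions in order of rank. This preserves the schedule. Now replace $i'$ by $i$ and again assign in order of rank. No slack changes.

Only a position $k$ that receives an item of larger rank can become invalid. Its old and new items have ranks between those of $i$ and $i'$, so both belong to the group. The new item is not the first of the group and is therefore loose. Its rank is at most $k+2$, because only $i'$ and $j^*$ are missing from the lists. Its $q$-value is thus at most $(k/2-1)h\le z_k$. ∎

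**Proof of Theorem 6.** Number the items in binary. For each group, bit position, and bit value, let $J$ be the set of group members with that bit. If $J$ is nonempty, omit one member of $J$ and apply Lemma 12, permitting as middle exactly the items outside $J$. By Lemma 14, the result is the same whichever member is omitted.

An item $i$ belongs to $O(\log n)$ of these sets, and every other item lies outside at least one of them. The minimum of the corresponding results therefore accounts for every possible middle. By Lemma 10 and symmetry, it gives the shape-cost set of $\overline H_i$ in $O(h_i\log n)$ further time. By Lemma 13 we apply Lemma 12 only $\tilde O(\sqrt n)$ times. ∎

## 7 The Labeling Algorithm: Proofs of Theorems 7 and 8

### 7.1 The Shape-Cost Sets

In the next two lemmas, $T$ is the total span of the skeleton.

**Lemma 15.** *An S- or R-node can be processed in $\tilde O(T^{3/2})$ time.*

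*Proof.* The skeleton has one embedding $\Lambda$ up to reflection. The minimum in (1) is thus only over the two namings of the flanks, which we handle by evaluating each shape and its mirror image. For width, consider at first only internal profiles and shapes.

For every skeleton edge $e$ and profile $\pi$,
$$c_{H_e}(\pi)=\max_\sigma\ \min_w\ \{\pi(w)-\sigma(w)+c_{H_e}(\sigma)\},\tag{6}$$
where $\sigma$ ranges over the shapes and $w$ over the ports of $e$. To prove this, put $a=\min_w\{\pi(w)-\sigma(w)\}$. Then $\pi\ge\sigma+a$, and S2 gives $c_{H_e}(\pi)\ge c_{H_e}(\sigma)+a$. Equality holds for the shape that differs from $\pi$ by a constant.

Create the following probes.

- For each edge $e$ and shape $\sigma$, a source with values $\sigma(w)$ and a target with values $c_{H_e}(\sigma)-\sigma(w)$.
- For each vertex $v$, a target with value $\omega_1(v)$.
- For each charged face, a target with value $0$.

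Consider the source of an edge $e_0$ and a shape $\sigma_0$, and put $d=d_{\sigma_0}$. By (6), its largest distance to a target of $e$ is $c_{H_e}(d|_e)$. Its distance to the target of a vertex or face is the charge of that node. The cells not apart from $e_0$ are exactly $e_0$, its poles, and its flanks. So the answer of Theorem 5, together with $\|\sigma_0\|$, gives the maximum in (1).

For the external shapes of width, add a source of value $0$ at each face $f$. Suppose $f$ is the finite flank of $e_0$. The edges not on $f$ receive internal profiles and the vertices not on $f$ are unexposed, so the answer for this source accounts for all of them. Each edge $e\ne e_0$ on $f$ contributes the cost of its external shape. Each vertex $v$ on $f$ other than the poles of $e_0$ contributes $\omega_0(v)$. Storing the three largest contributions of each kind on each face gives every answer in constant time. ∎

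**Lemma 16.** *For outerplanarity, radius, and width, a P-node can be processed in $O(T)$ time.*

*Proof.* All edges of the skeleton have the same span and the same shapes. Fix a shape $\sigma$ at an edge $e_0$. In every order, the faces other than the flanks of $e_0$ receive the same value $\varphi$. It is $\infty$ for width and $\min\{\sigma(s),\sigma(t)\}+1$ otherwise. In both cases $\varphi\ge\sigma(l),\sigma(r)$.

The *default cost* of an edge is its cost when the poles have their values under $\sigma$ and both flanks have value $\varphi$. Every edge other than $e_0$ has its default cost, except the first and the last in the order, whose costs can only be smaller.

Some optimal order has the two edges of largest default cost at its ends. If one of them is not at an end, swap it with an end edge that is not among the two. Both new costs are at most its default cost.

For each shape we store the three edges of largest default cost. For every $e_0$ we then try the two assignments to the ends in constant time. ∎

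### 7.2 Labeling a Block (Proof of Theorem 7)

As in the reusability principle of [9], we store a shape-cost set for each direction of each tree edge. A side consisting of one edge has $c(\pi)=\|\pi\|$.

Root the tree at a leaf and process its internal nodes bottom-up. At a node with parent edge $e$, the set of $H_e$ is not yet known. By (1), the set of $\overline H_e$ does not depend on it. We therefore use $\|\pi\|$ as a placeholder and keep only the result for $\overline H_e$. Then we process the nodes top-down. Now all inputs are known when a node is reached, and we obtain all remaining sets.

Each node is processed twice. By S1, the total spans of the skeletons sum to $O(|B|\log|B|)$. Lemmas 15 and 16 and Theorem 6 give the stated time bounds.

Finally, let $e=(s,t)$ be an edge of $B$, so that $B-e$ is a side. Let $\pi^*$ give the distances from $l$ to the terminals. Its value at $r$ is $\infty$ for width and $1$ otherwise, and all its other values are $0$. Then $d_{\pi^*}$ is the distance from $l$, and $b^\circ(e)=c_{B-e}(\pi^*)$. ∎

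### 7.3 Labeling Connected Graphs (Proof of Theorem 8)

For a block $B$ and a vertex $v\in B$, let $\rho(B,v)$ be the minimum cost of an embedding of $G(B,v)$ with $v$ on the external face. Let $\eta(B,v)$ be the eccentricity of $v$ in the graph $G(B,v)$. In $B$, give $v$ the weight
$$\omega_0(v)=\max_{B'}\rho(B',v),\qquad\text{and, for width,}\qquad\omega_1(v)=\max_{B'}\eta(B',v).$$
Here $B'$ ranges over the other blocks containing $v$, and an empty maximum is $0$.

For width, $\rho\le\eta$, so $\omega_0\le\omega_1$. For depth, $\rho(B',v)\le|G(B',v)|$ and the branches hanging from $B$ are edge-disjoint. So the weights of $B$ sum to $O(n)$.

**Lemma 17.** *For an edge $e$ of a block $B$, the label $b(e)$ is the minimum weighted cost of an embedding of $B$ with $e$ on the external face.*

*Proof.* Write $d_B$ and $d_G$ for distances from the external face in the networks of $B$ and $G$.

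*Upper bound.* Take an embedding of $B$. An exposed vertex $v$ has an incident face $f$ with $d_B(f)=d_B(v)$. Embed each branch hanging at $v$ optimally with $v$ external, and place these branches side by side in $f$. Their external faces merge with $f$, and all arcs of the separate networks survive. Their charged nodes are thus at distance at most $d_B(v)+\omega_0(v)$. At an unexposed vertex use any incident face. The vertices of its branches are at distance at most $d_B(v)+\omega_1(v)$.

*Lower bound.* Take an embedding of $G$ with $e$ on the external face $f^*$. Let $K$ be either $B$ or a branch, with the induced embedding. Every component of $G-V(K)$ is attached to a single vertex of $K$. Project its vertices to that vertex, fix the vertices of $K$, and project each face of $G$ to the face of $K$ containing it. Each arc projects to an arc of the same length or to a single node, so projection does not increase distances. Taking $K=B$ shows that the cost of $G$ is at least $d_B(x)$ for every charged node $x$ of $B$.

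Now let $K=G(B',v)$ hang from $B$ at $v$. Let $g$ be the face of $K$ containing $B-v$. It is incident to $v$ and contains $f^*$. Let $x\notin\{g,v\}$ be a charged node of $K$. Put $x'=x$ if $x$ is a vertex, and otherwise let $x'$ be a face of $G$ inside $x$.

On a shortest path from $f^*$ to $x'$, consider the first node that is neither $v$ nor contained in $g$, and let $u$ be its predecessor. Then $u$ is $v$, or it is a face inside $g$ with a vertex of $K$ on its boundary. Such a face is incident to $v$. Otherwise its connected boundary would lie in $K-v$, making it a face of $K$ and hence equal to $g$, which is incident to $v$.

In either case $d_G(u)\ge d_G(v)\ge d_B(v)$, and $u$ projects to $v$ or $g$. Projecting the rest of the path to $K$ gives
$$d_G(x')\ge d_B(v)+\operatorname{dist}_K(g,x).$$
For $x\in\{g,v\}$ the same holds with $x'=v$. So the cost of $G$ is at least $d_B(v)+\rho(B',v)$.

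Finally, suppose the measure is width and $v$ is unexposed in $B$. The boundary of $f^*$ then avoids $K$, so every path from it to $K$ passes through $v$. The cost is at least $d_B(v)+\eta(B',v)$. ∎

Put $b^\circ(e)=0$ if $e$ is a bridge. Lemma 17, applied to $G$ and to $G(B,v)$, gives the first two of the following identities. The third is immediate.
$$
\begin{aligned}
b(uv)&=\max\{b^\circ(uv),\omega_0(u),\omega_0(v)\},\\
\rho(B,v)&=\min_{uv\in B}\ \max\{b^\circ(uv),\omega_0(u)\},\\
\eta(B,v)&=\max_{u\in B-v}\{\operatorname{dist}_B(v,u)+\omega_1(u)\}.
\end{aligned}
$$
Given the weights of $B$, Theorem 7 yields the first two quantities for all edges and vertices. The third is needed only for width. It is trivial for a bridge. Otherwise it follows from Theorem 5 applied to $B$ with unit spans, with a source and a target at each vertex.

Neither $\rho(B,v)$ nor $\eta(B,v)$ depends on the weights of $v$. Root the block-cut-vertex tree at a block. In a bottom-up pass, compute these two values for the parent cut-vertex $v$ of each block, temporarily giving $v$ weight zero. In a top-down pass, all weights of a block are known when it is reached, and we compute all its values and labels. Keeping the two largest values of each kind at every cut-vertex provides each weight in constant time.

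Each block is handled twice, and $\sum_B|B|=O(n)$. The total time is $\tilde O(n^{3/2})$, or $\tilde O(\sqrt n\cdot n^{7/5})=\tilde O(n^{19/10})$ for depth. ∎

## 8 Optimal Embeddings: Proof of Theorem 9

Root the block-cut-vertex tree at the block containing $e$. In every other block $B$, with parent cut-vertex $v$, choose an edge attaining $\rho(B,v)$. We embed each block optimally with its chosen edge on the external face, and join the blocks as in the upper bound of Lemma 17.

Within a block that is not a bridge, root the SPQR-tree at the chosen edge and descend, starting with the profile $\pi^*$. At each node choose a skeleton embedding attaining (1), and pass the restrictions of $d$ to the children. At an S- or R-node this takes two shortest-path computations, one for each naming of the flanks. At a P-node, Lemma 16 provides the order unless the measure is depth.

For depth, Lemma 10 requires a schedule for one pair $(X,Y)$. Run the algorithm of Lemma 12 with all middles permitted, and keep all arrays. In each use of Lemma 11, however, apply the merged values one at a time. There are $O(\sqrt T)$ of them, since each occurs at most twice. This run takes $\tilde O(T^{3/2})$ time.

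Every set is now formed by unions, intersections with a quadrant, sums with two-point sets, and rule (5). For each such operation, a constant number of lookups finds a point from which a given point arises. Start from $(X,Y)$, using (4) if necessary, and trace back until some $M_j$ is reached. This identifies the middle.

For each sum with a set $A_I$ on the way, undoing the merges tells how many items of $I$ of each span go left. Any choice of such items gives the same point of $A_I$. Sorting both lists by decreasing index gives the schedule.

By S1, all P-nodes together take $\tilde O(n^{3/2})$ time for depth. All other steps take $\tilde O(n)$ time. ∎

## 9 Conclusions and Open Problems

Outerplanarity, radius, width, and depth can all be minimized over the embeddings of a planar graph in truly subquadratic time. For outerplanarity and radius, everything except the calls to Theorem 2 takes near-linear time. Thus an $\tilde O(n^c)$-time algorithm for eccentricities in weighted planar digraphs, with $c\ge1$, would give the same bound for these two measures. Three questions remain.

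1. Can depth be minimized in $\tilde O(n^{3/2})$ time? Only the P-nodes exceed this bound.
2. Can outerplanarity be computed in near-linear time? Its networks are quadrangulations with attached probes, which may be easier than general planar digraphs.
3. The Distance-Counter uses a large polylogarithmic number of eccentricity computations. Does a constant number suffice?
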